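\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\zerohandgrenade}{0^{\: \mid^{\! \! \! \bullet}}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\done}[1]{\hfill$\square$ {\scriptsize #1}}

\begin{document}
\setcounter{section}{1}

\begin{center}
{\Large \bf Mutual stationarity without phalanxes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a simpler proof of a theorem of Schindler. In the core model below
$\zerohandgrenade$, for each uncountable regular $\aleph_k$ there are stationary
sets $S^n_i\subset\aleph_{i+1}$ of ordinals of cofinality $\aleph_k$, for
$i\geq k$ and $0<n<\omega$, such that $(S^{f(i)}_i \colon k\leq i<\lambda)$ is
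mutually stationary exactly when $f$ takes finitely many values. The proof uses
the condensation lemma and one ordinary coiteration.
\end{abstract}

Let $A$ be a set of uncountable regular cardinals, and let $S_\kappa\subset\kappa$
for $\kappa\in A$. Following Foreman and Magidor \cite{fm}, we call
$(S_\kappa\colon\kappa\in A)$ mutually stationary if, for all sufficiently large
regular $\theta$, every structure on $H_\theta$ in a countable language has an
elementary substructure $X$ with $\sup(X\cap\kappa)\in S_\kappa$ whenever
$\kappa\in X\cap A$. Relative to infinitely many supercompact cardinals, it is
consistent that every sequence of stationary subsets of the $\aleph_n$ of one
fixed cofinality has this property \cite{bn}.

In $L$ this fails. Foreman and Magidor obtained counterexamples by sorting
ordinals according to the complexity of their singularization
\cite[Section 7]{fm}, and Schindler \cite{more} carried this over to the core
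model $K$ below $\zerohandgrenade$ of \cite{habil}.\footnote{Our comparisons are
with \cite{more}. We have not seen the later article \cite{printed}.}
He coiterates $K$ with a collapsed hull $\bar K$, shows that $\bar K$ does not
move, and lifts the mice on the $K$-side to levels of $K$. Each of the last two
steps needs an iterability proof for a phalanx and a treatment of protomice.

We dispense with both steps. We sort an ordinal $\alpha$ by the degrees of the
collapsing levels of \emph{club many $\beta<\alpha$}. These levels are elements
of $K||\alpha$, so the collapse map and the iteration map already act on them.
Hence no mouse has to be lifted, and it does not matter whether $\bar K$ moves.
A single lemma on hulls serves for both directions of the theorem.

Several ingredients come from earlier work. Lemma \ref{hull} is the interpolation
argument from the construction of $\square$-sequences in \cite{sz}, where the
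levels we call unsafe are called pluripotent. Fine structural square sequences
were applied to mutual stationarity by Koepke and Welch \cite{kw}. Adolf
\cite{adolf} lets $\bar K$ move and uses continuity at successor cardinals in
order to compare cofinalities. Replacing $K$ by a small mouse in a coiteration
is an idea of Mitchell \cite{mitchell}. The descent on critical points in
Claim 2 is adapted from \cite{mss} and \cite{more}.

\bigskip
We use Jensen's indexing and the basic fine structure and comparison theory of
\cite{jensen} and \cite{zeman}. A mouse is an iterable premouse. We write
$P||\xi$ for the passive initial segment of $P$ of ordinal height $\xi$, and we
let $\kappa^{+P}=OR\cap P$ if $\kappa$ is the largest cardinal of $P$. If $P$ is
$m$-sound, then $P^m$ is its $m$th standard reduct, with $P^0=P$. For $B=P^m$,
the restriction of $B$ to $P||\xi$ is $B\rest\xi$, and $h_B(x)$ is the
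$\Sigma_1$ Skolem hull of $x$ in $B$. For an extender $E$ with critical point
$\nu$ we put $\lambda(E)=E(\nu)$.

All our mice are below $\zerohandgrenade$, and hence below a superstrong cardinal
\cite[Section 2]{habil}. We use this in two forms.
\begin{itemize}
\item[(A)] If $E$ is indexed in $P$ below $OR\cap P$, then $\lambda(E)$ is not a
cardinal of $P$.
\item[(B)] If $F$ is the top extender of $P$ and $\nu$ is its critical point,
then the ordinals $F(g)(\nu)$, for $g\colon\nu\to\nu$ in $P$, are cofinal in
$\lambda(F)$. This says that $F$ has no cutpoints, and it implies the initial
segment condition.
\end{itemize}

We also need Jensen's condensation lemma (\cite[\S 8, Lemma 4]{jensen},
\cite[Theorem 9.3.2]{zeman}; see also \cite{sz}). Let $P$ be a mouse, let $H$ be
a premouse, and let $\sigma\colon H\to P$ be a cardinal preserving
$\Sigma_0^{(m)}$-embedding which is the identity on $\rho_{m+1}(H)$. Then $H$ is
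solid and its standard parameter is universal. Suppose also that $H$ is sound,
and let $\beta\leq OR\cap H$ be maximal with $\sigma\rest\beta=id$. Then one of
the following holds.\footnote{In the remaining alternative of the cited lemma,
$H$ is the ultrapower of a level by an extender whose critical point is at least
the projectum of that level. Such an $H$ is not sound.}
\begin{itemize}
\item[(a)] $H$ is the core of $P$ above $\beta$.
\item[(b)] $H\triangleleft P$.
\item[(c)] $\beta$ indexes an extender $E$ of $P$, and $H\triangleleft Ult(P;E)$.
\end{itemize}

Call a pair $(P,m)$ \emph{unsafe at $\kappa$} if $m=0$ and $P$ has a top extender
with critical point below $\kappa$. Otherwise call it \emph{safe at $\kappa$}.

Let $\kappa$ be an uncountable cardinal of a premouse $M$, and let
$\kappa<\beta<\kappa^{+M}$. A \emph{collapsing level} for $\beta$ is a
$C\triangleleft M$ with $\kappa^{+C}=\beta$ and $\rho_\omega(C)=\kappa$. There is
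at most one, and there is one if $\beta$ is a limit of heights of levels which
project to $\kappa$. We put
$$d^M(\beta)=m$$
if $\beta$ has a collapsing level $C$ such that $\rho_{m+1}(C)=\kappa<\rho_m(C)$
and $(C,m)$ is safe at $\kappa$. If there is no such $m$, then $d^M(\beta)$ is
undefined. This definition is first order over $M$, and it depends only on
$M||\kappa^{+M}$.

\begin{lemma}\label{hull}
Let $P$ be an $m$-sound mouse and $B=P^m$. Let $\kappa<\rho_m(P)$ be an
uncountable cardinal of $P$ at which $(P,m)$ is safe. Let $q\in B$, and put
$$X=h_B(\kappa\cup\{\kappa,q\}),\qquad \alpha=X\cap\kappa^{+P}.$$
If $\kappa,q\in Z\prec_{\Sigma_1}B$ and $\beta=\sup(Z\cap\alpha)<\alpha$, then
$d^P(\beta)=m$.
\end{lemma}

{\sc Proof.} Replacing $Z$ by $Z\cap X$, we may assume $Z\subset X$. Let
$\xi=\sup(Z\cap OR)$. By the elementarity of $Z$, the structure $B\rest\xi$ is
amenable. Put
$$Y=h_{B\rest\xi}(\kappa\cup\{\kappa,q\}).$$
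Let $Y_\zeta$ be the part of $X$ computed by the Skolem function with witnesses
in the $\zeta$th level of the $S$-hierarchy of $B$. Then $Y$ is the union of the
$Y_\zeta$ for $\zeta\in Z$. Each of these belongs to $Z$ and has size at most
$\kappa$ in $B$. Also $Z\subset Y$, by elementarity. Therefore
\begin{equation}\label{sups}
\sup(Y\cap\tau)=\sup(Z\cap\tau)
\end{equation}
if $\tau=\kappa^{+P}$, or if $\tau\in Z$ is regular in $P$ and above $\kappa$.
In particular $Y\cap\kappa^{+P}=\beta$. Thus $Y\neq X$, so $\xi<\rho_m(P)$ and
$B\rest\xi\in B$.

We have $Y\prec_{\Sigma_0}B$. By downward extension of embeddings, the collapse
of $Y$ is the $m$th reduct of a structure $H$ with respect to a very good
parameter, and the inverse of the collapse extends to a
$\Sigma_0^{(m)}$-embedding $\sigma\colon H\to P$.

We check that $H$ is a premouse and that $\sigma$ preserves cardinals. For $m>0$
this holds because $\sigma$ is $\Sigma_1$-elementary. Let $m=0$. For every
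ordinal $\zeta\in Z$ there is a surjection from $|\zeta|^P$ onto $\zeta$ in $Z$.
By acceptability, $P||\xi$ and $P$ have the same cardinals below $\xi$, so
$\sigma$ preserves cardinals. If $P$ is passive, nothing more is needed. Suppose
that $P$ has top extender $F$ with critical point $\nu$. By safety
$\nu\geq\kappa$, so (\ref{sups}) applies to $\nu^{+P}$ and to $\lambda(F)$. This
gives the three remaining requirements.
\begin{itemize}
\item Each $x\subset\nu$ in $Y$ lies in $P||\zeta$ for some
$\zeta\in Z\cap\nu^{+P}$. The restriction of $F$ to $P||\zeta$ is in $Z$, so
$F(x)\in Y$.
\item Each $y\in Y$ lies in $P||\zeta$ for some $\zeta\in Z$. There is a function
$g\in Z$ on $\nu$ whose image under the ultrapower map enumerates a superset of
$P||\zeta$. So $y$ is represented by $g$ and an ordinal in $Y\cap\lambda(F)$.
\item The ordinals $F(g)(\nu)$ with $g\in Z$ are cofinal in $Z\cap\lambda(F)$,
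hence in $Y\cap\lambda(F)$. So $H$ satisfies (B).
\end{itemize}

The $m$th reduct of $H$ is generated by $\kappa$ and finitely many further
points, so $\rho_{m+1}(H)\leq\kappa<\rho_m(H)$. As $H$ is interpretable in
$B\rest\xi\in P$, every bounded subset of $\kappa$ definable over $H$ lies in
$P||\kappa\subset H$. So $\rho_\omega(H)=\kappa$.

Let $C$ be the core of $H$. Then $\rho_{m+1}(C)=\rho_\omega(C)=\kappa<\rho_m(C)$,
and $\kappa^{+C}=\beta$ by universality. The composition of the core map with
$\sigma$ is the identity on $\beta$ and omits $\beta$ from its range. We apply
condensation to it. In case (a), $P$ would project to $\kappa$, and $C$ would
contain all subsets of $\kappa$ in $P$. This contradicts $\beta<\kappa^{+P}$. In
case (c) we would have $\lambda(E)=\kappa$, contrary to (A). So
$C\triangleleft P$ is the collapsing level for $\beta$. Finally, $(C,m)$ is safe
at $\kappa$ because $(P,m)$ is.
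\done{Lemma \ref{hull}}

\begin{lemma}\label{transfer}
Let $\sigma\colon M\to M'$ be an elementary embedding between mice which satisfy
${\sf ZF}^-$, and let $\beta$ have a collapsing level in $M$.
\begin{itemize}
\item[(i)] If $d^M(\beta)=m$, then $d^{M'}(\sup\sigma[\beta])=m$.
\item[(ii)] If $d^M(\beta)$ is undefined, then $cf^M(\beta)$ is a successor
cardinal of $M$.
\end{itemize}
\end{lemma}

{\sc Proof.} Let $C$ be the collapsing level and $\kappa=\rho_\omega(C)$.

(i) If $\sigma$ is continuous at $\beta$, use elementarity. Otherwise apply Lemma
\ref{hull} to $P=\sigma(C)$, the cardinal $\sigma(\kappa)$, the standard
parameter $q$ of $P^m$, and $Z=\sigma[C^m]$. Here $X=P^m$ and
$\alpha=\sigma(\beta)$.

(ii) Now $\rho_1(C)=\kappa$, and $C$ has a top extender $F$ with critical point
$\nu<\kappa$. Write $C=h_C(\kappa\cup\{p\})$ as the increasing union of the sets
$Y_\zeta$, for $\zeta<OR\cap C$, as in the previous proof. Each $Y_\zeta\cap\beta$
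is bounded in $\beta$, so $cf^M(\beta)=cf^M(OR\cap C)$. The latter is
$\nu^{+C}=\nu^{+M}$, as the ultrapower map of $F$ is cofinal.
\done{Lemma \ref{transfer}}

\bigskip
We turn to the theorem. Two points which are tacit in \cite{more} are explicit
in our statement: $\aleph_k$ is regular, since it is to be a cofinality, and $f$
is defined only on the indices which occur in the sequence.

\begin{thm}[Schindler]\label{main}
Assume $V=K$, the core model below $\zerohandgrenade$. Let $k>0$ be an ordinal
with $\aleph_k$ regular. There are sets $S^n_i$, for ordinals $i\geq k$ and
$0<n<\omega$, with the following properties.
\begin{itemize}
\item Each $S^n_i$ is a stationary subset of $\aleph_{i+1}$ consisting of
ordinals of cofinality $\aleph_k$.
\item If $\lambda>k$ is a limit ordinal and
$f\colon[k,\lambda)\to\omega\setminus 1$, then
$(S^{f(i)}_i\colon k\leq i<\lambda)$ is mutually stationary if and only if
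$ran(f)$ is finite.
\end{itemize}
\end{thm}

{\sc Proof.} Put $\mu=\aleph_k$. Let $S^n_i$ be the set of all
$\alpha\in(\aleph_i,\aleph_{i+1})$ of cofinality $\mu$ such that
$$\{\beta<\alpha\colon d^K(\beta)\geq n\}\ \mbox{ contains a club subset of }\alpha.$$
These sets decrease as $n$ increases. Recall that $K||\theta$ has universe
$H_\theta$ for every uncountable cardinal $\theta$.

\bigskip
We begin with the positive direction. Fix $n>0$ and a structure $\mathfrak{A}$ on
some $H_\theta$. Let $\Theta$ be regular with $\mathfrak{A}\in H_\Theta$. All
projecta of $K||\Theta$ equal $\Theta$. Put
$$B=(K||\Theta)^n,\qquad X_0=h_B(\mu\cup\{\mathfrak{A}\}).$$
Then $X_0\cap H_\theta\prec\mathfrak{A}$. Moreover, $X_0$ is closed under
sequences of length less than $\mu$. Indeed, choose for each term of such a
sequence an index and arguments from $\mu$ which produce it. These choices form
an element of $H_\mu\subset X_0$. Since $B$ satisfies collection, the sequence is
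$\Sigma_1$-definable in $B$ from this element and $\mathfrak{A}$.

Let $i\geq k$ with $\aleph_{i+1}\in X_0$. Put $\kappa=\aleph_i$, so that
$\kappa\in X_0$, and let $\alpha_0=\sup(X_0\cap\kappa^+)$. By the closure of
$X_0$, and as $|X_0|=\mu$, we have $cf(\alpha_0)=\mu$. The sets
$$Z_\zeta=h_B(\zeta\cup\{\kappa,\mathfrak{A}\}),\qquad\zeta<\mu,$$
have size less than $\mu$ and form a continuous chain with union $X_0$. So the
ordinals $\sup(Z_\zeta\cap\kappa^+)$ form a club in $\alpha_0$. We have
$X_0\subset h_B(\kappa\cup\{\kappa,\mathfrak{A}\})$, so Lemma \ref{hull} shows
that $d^K$ has value $n$ at each of them. Hence $\alpha_0\in S^n_i$.

Letting $\mathfrak{A}$ name $\aleph_{i+1}$ and a given club in it, we see that
$S^n_i$ is stationary. If $f$ has finite range, take $n=\max(ran(f))$. Then
$S^n_i\subset S^{f(i)}_i$ for all $i$, so $(S^{f(i)}_i\colon k\leq i<\lambda)$ is
mutually stationary.

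\bigskip
For the converse, suppose that this sequence is mutually stationary and that
$ran(f)$ is infinite. Choose $i_0<i_1<\cdots$ in $[k,\lambda)$ with $f(i_\ell)$
strictly increasing, and put $\kappa_\ell=\aleph_{i_\ell}$. For a large regular
$\theta$, pick $N\prec K||\theta$ containing $(\kappa_\ell\colon\ell<\omega)$
such that
$$\alpha_\ell=\sup(N\cap\kappa_\ell^+)\in S^{f(i_\ell)}_{i_\ell}$$
for all $\ell$. Fix clubs $D_\ell\subset\alpha_\ell$ on which
$d^K\geq f(i_\ell)$. From now on we use only these clubs and the fact that
$cf(\alpha_\ell)>\omega$.

We may assume that $\omega_1\subset N$, that $|N|=\omega_1$, and that
$cf(\alpha_\ell)=\omega_1$ for all $\ell$. To see this, first pass to the hull of
$N\cup\omega_1$. This changes no $\alpha_\ell$, because a function from
$\omega_1$ to $\kappa_\ell^+$ which lies in $N$ is bounded below $\alpha_\ell$
(cf.\ \cite{baum}). Then take a continuous $\in$-chain of length $\omega_1$ of
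countable elementary submodels of a large $H_\Theta$ which contain $N$ and
$(D_\ell\colon\ell<\omega)$, and intersect $N$ with its union. The new
$\alpha_\ell$ has cofinality $\omega_1$, and $D_\ell\cap\alpha_\ell$ is club in it.

Let $\pi\colon\bar K\cong N$ with $\bar K$ transitive. Put
$\bar\kappa_\ell=\pi^{-1}(\kappa_\ell)$ and
$\bar\alpha_\ell=\bar\kappa_\ell^{+\bar K}$. As $|\bar K|=\omega_1$, there is
$W\triangleleft K$ with $\rho_1(W)=\omega_1$ which contains a subset of
$\omega_1$ not in $\bar K$. Coiterate $W$ and $\bar K$. This yields normal trees
$\T$ on $W$ and $\U$ on $\bar K$, with last models $R$ and $Q$.

All indices used exceed $\omega_1$, and hence so do all critical points. In
particular, every subset of $\omega_1$ in $Q$ is in $\bar K$. By the choice of
$W$, it is therefore impossible that $R\trianglelefteq Q$ with no drop on the
main branch of $\T$. So $Q\trianglelefteq R$, and the main branch of $\U$ does
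not drop. Let $\sigma\colon\bar K\to Q$ be its embedding, which is elementary. No
successor cardinal is a critical point, so
\begin{equation}\label{cont}
\mbox{$\sigma$ is continuous at $\beta$ if $cf^{\bar K}(\beta)$ is a successor
cardinal of $\bar K$.}
\end{equation}
Put $\kappa'_\ell=\sigma(\bar\kappa_\ell)$,
$\alpha'_\ell=\sigma(\bar\alpha_\ell)$ and $\delta=\sup_\ell\kappa'_\ell$. The
sequence $s=(\kappa'_\ell\colon\ell<\omega)$ is an element of $Q$.

We recall how the models $\M_\eta$ of a normal tree on $W$ with indices above
$\omega_1$ are generated. Let $\gamma_0=\omega_1+1$. For $\eta>0$, let
$\gamma_\eta$ be the supremum of the $\lambda(E)$ for $E$ used on the branch to
$\eta$. If $m$ is the degree at $\eta$, then $\M_\eta$ is $m$-sound, and
\begin{equation}\label{gen}
\rho_{m+1}(\M_\eta)<\gamma_\eta,\qquad
\M_\eta^m=h_{\M_\eta^m}(\gamma_\eta\cup\{p_\eta\}).
\end{equation}
Here $p_\eta$ is the standard parameter of the reduct. It is preserved by branch
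embeddings which involve no drop in model or degree. Further, if an extender with
critical point $\nu$ is applied to $\M^*$ with degree $m$, then for some $p$,
\begin{equation}\label{gen2}
(\M^*)^m=h_{(\M^*)^m}(\nu\cup\{p\}).
\end{equation}
Both facts follow by the usual induction. At a drop, (\ref{gen2}) holds by
soundness. Otherwise it follows from (\ref{gen}) at the predecessor node $\eta$,
as $\nu\geq\gamma_\eta$. In turn, (\ref{gen2}) gives (\ref{gen}) for the
ultrapower.

Call $(P,m,q)$ a \emph{presentation} if the following hold.
\begin{itemize}
\item[(P1)] $P$ is an $m$-sound initial segment of the last model of a normal
tree on $W$ whose indices lie strictly between $\omega_1$ and $OR\cap P$.
\item[(P2)] $P||\delta=Q||\delta$, and $\delta\leq\rho_m(P)$ is a cardinal of $P$.
\item[(P3)] $q\in P^m$, and
$\alpha'_\ell\subset h_{P^m}(\kappa'_\ell\cup\{q\})$ for all large $\ell$.
\end{itemize}

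\bigskip
{\bf Claim 1.} There is a presentation.

\bigskip
{\sc Proof.} Let $\vartheta$ be least such that $\M_\vartheta=\M^{\T}_\vartheta$
is the last model of $\T$ or $E^{\T}_\vartheta$ has index above $\delta$. The
earlier indices are below $\delta$, since $\delta$ is a limit cardinal of $Q$.
The first level of $Q$ containing $s$ has size $\delta$ in $Q$, and each index
used in $\T$ is a cardinal of $R$ or its height. So this level is an initial
segment of $\M_\vartheta$.

By (\ref{gen}), $\M_\vartheta$ projects below $\delta$. Let $P$ be the shortest
initial segment of $\M_\vartheta$ which contains $s$ and projects below $\delta$.
Let $m$ satisfy $\rho_{m+1}(P)<\delta\leq\rho_m(P)$. Then (P1) and (P2) hold. If
$P$ is $(m+1)$-sound, the standard parameter of $P^m$ gives (P3).

Otherwise $P=\M_\vartheta$, and $m$ is the degree at $\vartheta$. Put
$q=p_\vartheta$. Choose $\eta\leq_T\vartheta$ such that $\gamma_\eta<\delta$,
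there is no drop in model or degree in $(\eta,\vartheta]_T$, and
$s\in ran(\pi^{\T}_{\eta\vartheta})$. If $\vartheta$ is a limit ordinal, any
sufficiently late node below $\vartheta$ on the branch will do. If not, take
$\eta=\vartheta$.

Let $\kappa'_\ell\geq\gamma_\eta$, and let $\zeta$ be the last node in
$[\eta,\vartheta]_T$ with $\gamma_\zeta\leq\kappa'_\ell$. If $\zeta=\vartheta$,
then (\ref{gen}) gives the inclusion in (P3). If $\zeta<\vartheta$, let $E$ be
the next extender used on the branch, and let $\nu$ be its critical point. Then
$\nu\geq\gamma_\zeta$ and $\lambda(E)>\kappa'_\ell$. The range of
$\pi^{\T}_{\zeta\vartheta}$ omits the interval $[\nu,\lambda(E))$. But it
contains $s$, and hence $\kappa'_\ell$. So $\nu>\kappa'_\ell$, and as $\nu$ is a
limit cardinal of $Q$, also $\nu>\alpha'_\ell$. Now (\ref{gen}) at $\zeta$ gives
$$\alpha'_\ell\subset\pi^{\T}_{\zeta\vartheta}[\M_\zeta^m]\subset
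h_{P^m}(\kappa'_\ell\cup\{q\}).$$
\done{Claim 1}

\bigskip
{\bf Claim 2.} There is a presentation $(P,m,q)$ with $(P,m)$ safe at $\delta$.

\bigskip
{\sc Proof.} Suppose not. Choose a presentation $(P,0,q)$ for which the critical
point $\nu<\delta$ of the top extender $F$ of $P$ is least. By (P1), we may
continue the tree normally by using $F$. Let
$$j\colon\M^*\to P'=Ult_{m'}(\M^*;F)$$
be the resulting ultrapower map. By the rules for normal trees, $\nu^{+P}$ is an
element of $\M^*$ and is the successor of $\nu$ there. So $OR\cap P$ is a
cardinal in $P'$, and the two models agree below it. Also
$\delta\leq\lambda(F)<\rho_{m'}(P')$. Thus $(P',m')$ satisfies (P1) and (P2).

For (P3), write $q=j(g_0)(b)$ with $g_0\in P||\nu^{+P}$ and $b<\lambda(F)$. Let
$\ell$ be large, with $\kappa'_\ell>\nu$, and put
$$X=\{j(g)(a,b)\colon a<\kappa'_\ell,\ g\in P||\nu^{+P}
\mbox{ a function on }\nu\times\nu\}.$$
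By \L o\'s's theorem, $X$ is $\Sigma_0$-elementary in the passive part of $P$.
It is cofinal in $P$ and includes $\kappa'_\ell\cup\{q\}$. If $g\in P$ is a
$\nu$-sequence of subsets of $\nu$, then
$$F\rest ran(g)=\{(j(g)(a)\cap\nu,\ j(g)(a))\colon a<\nu\}\in X.$$
So $X$ contains arbitrarily large fragments of $F$, and therefore
$X\prec_{\Sigma_1}P$. By (P3) for $P$ we get $\alpha'_\ell\subset X$. That is,
each ordinal below $\alpha'_\ell$ has the form $j(g)(a,b)$, where
$a<\kappa'_\ell$ and $g\colon\nu\times\nu\to\nu$ is in $\M^*$. Let $p$ be as in
(\ref{gen2}). Each such $j(g)$ lies in the hull of $\nu\cup\{j(p)\}$ in
$(P')^{m'}$. So $(P',m',(j(p),b))$ is a presentation.

By assumption, $P'$ has a top extender with critical point
$\nu'<\delta\leq j(\nu)$. Then $\nu'=j(\nu^*)$, where $\nu^*$ is the critical
point of the top extender of $\M^*$. It follows that $\nu^*<\nu$, and so
$\nu'=\nu^*<\nu$. This contradicts the choice of $\nu$.
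\done{Claim 2}

\bigskip
Fix $(P,m,q)$ as in Claim 2. Fix $\ell$ so large that the inclusion in (P3) holds
and $f(i_\ell)>m$. Let $Z$ be a countable elementary submodel of a large
$H_\Theta$ containing $\pi$, $\sigma$, $P$, $q$ and $D_\ell$, together with
$\bar\kappa_\ell$ and $\bar\alpha_\ell$. Put
$$\bar\beta=\sup(Z\cap\bar\alpha_\ell),\qquad
\beta'=\sup\sigma[\bar\beta],\qquad \beta=\sup\pi[\bar\beta].$$
The ordinal $\bar\alpha_\ell$ has cofinality $\omega_1$. It is mapped cofinally
into $\alpha_\ell$ by $\pi$, and cofinally into $\alpha'_\ell$ by $\sigma$, the
latter by (\ref{cont}). Hence
$$\beta'=\sup(Z\cap\alpha'_\ell)<\alpha'_\ell,\qquad
\beta=\sup(Z\cap\alpha_\ell)\in D_\ell.$$
Lemma \ref{hull}, applied to $Z\cap P^m$, gives $d^Q(\beta')=d^P(\beta')=m$.

The ordinal $\bar\beta$ is a limit of heights of levels of $\bar K$ which project
to $\bar\kappa_\ell$, so it has a collapsing level. If $d^{\bar K}(\bar\beta)$
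were undefined, then Lemma \ref{transfer}(ii) and (\ref{cont}) would give
$\beta'=\sigma(\bar\beta)$, and $d^Q(\beta')$ would be undefined as well. So
$d^{\bar K}(\bar\beta)$ is defined. Applying Lemma \ref{transfer}(i) to $\pi$ and
to $\sigma$, we obtain
$$d^K(\beta)=d^{\bar K}(\bar\beta)=d^Q(\beta')=m.$$
But $\beta\in D_\ell$, so $d^K(\beta)\geq f(i_\ell)>m$. This is a contradiction.
\done{Theorem \ref{main}}

\bigskip
We end with two remarks and a question. First, our sets are nested, whereas those
of \cite{more} are disjoint. The gluing lemma used there for the positive
direction covers functions $f$ for which $[k,\lambda)$ splits into finitely many
intervals of constancy. Nesting covers every $f$ with finite range. It cannot
simply be omitted: if ``$\geq n$'' is replaced by ``$=n$'' in our definition, the
proof shows that mutual stationarity forces $f$ to be eventually constant along
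every increasing $\omega$-sequence of indices.

Second, we never used that iteration trees below $\zerohandgrenade$ are almost
linear. The proof works in any Jensen-indexed model $L[E]$ whose levels are fully
iterable in $L[E]$ and below a superstrong cardinal. This bears on the first
question at the end of \cite{more}, though we have not checked the details for
Mitchell--Steel indexing. The last step does need the coiteration to exist in a
universe where the $\bar\alpha_\ell$ have uncountable cofinality. Can it be
adapted to extender models which are iterable only from outside?

\end{document}
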